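\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\epsilon{\varepsilon}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Embedding almost every finite subset of $\ell_p$]{On isometric embeddings of almost every finite subset of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kilbane's theorem that a Banach space uniformly containing the spaces $\ell_p^n$ contains an isometric copy of every finite subset of $\ell_p$ outside a nowhere dense, Haar null family. The proof uses no differentiation, and it extends the theorem from $1<p<\infty$ to $1\le p<\infty$.
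\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following question, which is the variant considered in \cite{kil} of a problem of Ostrovskii.

\begin{quest}\label{quest:main}
Let $Z$ be a Banach space that uniformly contains the spaces $\ell_p^N$, $N\in\N$. Which finite subsets of $\ell_p$ must have an isometric copy in $Z$?
\end{quest}

By Krivine's theorem, every finite subset of $\ell_p$ embeds into $Z$ with distortion as close to $1$ as we like. The issue is whether the remaining error can be removed. For $p=2$ there is the following result of Shkarin, reproved by Kilbane in \cite{kil2}.

\begin{thm}[\cite{shkarin}]\label{thm:l2}
A finite affinely independent subset of $\ell_2$ has an isometric copy in every infinite-dimensional Banach space.
\end{thm}

For $p\ne2$ the error cannot always be removed. When $p=1$ or $p=\infty$ a strictly convex renorming shows this. For each other $p\neq 2$, Kilbane and Ostrovskii \cite{ko} found a five-point subset of $\ell_p$ and a space isomorphic to $\ell_p$ that contains no isometric copy of it. However, Kilbane \cite[Theorem 1.3]{kil} proved that for $1<p<\infty$ such subsets are rare. Our purpose is to give a simpler proof of his theorem, in the following form.

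\begin{thm}\label{thm:main}
Let $1\le p<\infty$ and $n\in\N$, and let $Z$ be a Banach space that uniformly contains the spaces $\ell_p^N$, $N\in\N$. Then the $n$-point subsets of $\ell_p$ with no isometric copy in $Z$ form a nowhere dense, Haar null set.
\end{thm}

We outline the argument and compare it with the original one. Both study the map $F$ that sends an $n$-tuple to the $p$th powers of its distances. In \cite{kil} the derivative of $F$ is shown to have full rank almost everywhere, by means of special triangular configurations, analytic continuation along segments, and the theorems of Lebesgue and Fubini. The submersion theorem then gives local right inverses of $F$. These are used first to move the tuple into a finite-dimensional space, and then to set up an application of Brouwer's fixed point theorem.

We vary a tuple only by rescaling finitely many coordinates of $\ell_p$. With the right parameters $F$ is then exactly affine, so no derivative or inverse function is needed. What is needed is a spanning condition, which we call \emph{Property S}. After fixing notation in Section \ref{sec:def}, we show in Section \ref{sec:generic} that Property S is generic. One suitable block of coordinates ensures it, and such a block can be planted at a random place, where the given tuple is almost certainly too small to spoil it. In Section \ref{sec:proof} a single use of Brouwer's theorem corrects both the truncation to finitely many coordinates and the distortion in Krivine's theorem. Section \ref{sec:remarks} contains complements that are not needed for the proof.

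Several ingredients are borrowed. The plan of applying the theorems of Krivine and Brouwer to an open set of tuples is Kilbane's \cite{kil}. Removing a small distortion with Brouwer's theorem goes back to Bra\ss{} \cite{brass} and Dekster \cite{dekster}; see also \cite{sv,kil2}. Writing $F$ as a sum over coordinates, so that its range is a convex cone, is the idea behind Ball's theorem \cite{ball} on embeddings into $\ell_p^N$. Sums of small independent random vectors are a standard way to show that a set is Haar null, as in Matou\v{s}kov\'a's criterion \cite{mat}; see the survey \cite{en}.

\begin{rem}
The proof in \cite{kil} depends on the smoothness of the norm and does not cover $p=1$. That case of Theorem \ref{thm:main} appears to be new. For $p=\infty$ the statement is false, as we show in Section \ref{sec:remarks}.
\end{rem}

\section{Classical Results and Notation}\label{sec:def}

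\subsection{Definitions and Classical Results}
All spaces are real. A Banach space $Z$ \emph{uniformly contains} the spaces $\ell_p^N$ if, for some constant $C$, it has for every $N$ a subspace at Banach--Mazur distance at most $C$ from $\ell_p^N$. We quote two theorems, both of which are also used in \cite{kil}. The first is Brouwer's: every continuous map of $[-1,1]^m$ into itself has a fixed point. The second is Krivine's \cite{krivine}, in its finite-dimensional form (see \cite{am}).

\begin{thm}\label{thm:krivine}
Let $1\le p<\infty$ and let $Z$ uniformly contain the spaces $\ell_p^N$. For all $N\in\N$ and $\epsilon>0$ there is a linear map $T:\ell_p^N\to Z$ with $\|v\|\le\|Tv\|_Z\le(1+\epsilon)\|v\|$ for all $v\in\ell_p^N$.
\end{thm}

A subset of a separable Banach space is \emph{Haar null} if it is contained in a Borel set $A$ for which some Borel probability measure $\mu$ satisfies $\mu(A-x)=0$ for all $x$; see \cite[Chapter 6]{bl}. Such a set has empty interior, because countably many translates of any ball cover the space.

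\subsection{Tuples as Matrices}
Fix $1\le p<\infty$ and $n\ge2$, the case $n=1$ being trivial. As in \cite{kil}, we regard $n$-point subsets of $\ell_p$ as $n$-tuples, and the conclusions of Theorem \ref{thm:main} refer to the separable Banach space $M=\ell_p\oplus_p\dots\oplus_p\ell_p$ of all $n$-tuples. We view $x\in M$ as a matrix with rows $x_1,\dots,x_n\in\ell_p$ and columns $x^1,x^2,\ldots\in\R^n$. The norm $\|\cdot\|$ of a vector or matrix is the $\ell_p$ norm of its entries.

Put $m=\binom n2$ and let $U$ be the $m$-dimensional space of real arrays indexed by the pairs $1\le i<j\le n$, with standard basis $(E_{ij})$. Define $f:\R^n\to U$ and $F:M\to U$ by
\[
f(t)=\big(|t_i-t_j|^p\big)_{i<j},\qquad F(x)=\big(\|x_i-x_j\|^p\big)_{i<j}.
\]
The map $f$ is continuous, and
\begin{equation}\label{eq:sum}
F(x)=\sum_{k=1}^\infty f(x^k),\qquad f(st)=|s|^pf(t)\quad(s\in\R).
\end{equation}
We say that $x\in M$ has \emph{Property S} if the vectors $f(x^k)$, $k\in\N$, span $U$.

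\section{A Theorem about Finite Subsets of \texorpdfstring{$\ell_p$}{lp}}\label{sec:generic}

\begin{thm}\label{thm:generic}
The set $A$ of all $x\in M$ without Property S is closed and Haar null.
\end{thm}

\begin{proof}
The set $A$ is closed, since it is the common zero set of the continuous functions $x\mapsto\det\big(f(x^{l_1}),\dots,f(x^{l_m})\big)$, where $l_1<\dots<l_m$.

Call an $n\times m$ matrix \emph{good} if $f$ maps its columns to a basis of $U$. The good matrices form an open set, invariant under multiplication by non-zero scalars. This set is non-empty because the range of $f$ spans $U$: for the standard basis $e_1,\dots,e_n$ of $\R^n$,
\[
f(e_i)+f(e_j)-f(e_i+e_j)=2E_{ij}\qquad(i<j).
\]
So we may fix a matrix $u$ and $\eta>0$ such that $u+w$ is good whenever $\|w\|<\eta$.

Cut each $x\in M$ into consecutive blocks $x[1],x[2],\dots$ of $m$ columns each. Choose integers $k_1,k_2,\dots$ independently, with $k_r$ uniformly distributed on $\{2^r,\dots,2^{r+1}-1\}$. Let $\xi$ be the random matrix with
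\[
\xi[k_r]=r^{-2}u\qquad(r\in\N)
\]
and all other blocks zero. As $\sum r^{-2}<\infty$, this is a Borel random element of $M$. Let $\mu$ be its law.

Fix $x\in M$ and $r\in\N$. If $x+\xi\in A$, then the block $x[k_r]+r^{-2}u$ is not good, and so $\|x[k_r]\|\ge\eta r^{-2}$. Since $\sum_k\|x[k]\|^p=\|x\|^p$, at most $(r^2\|x\|/\eta)^p$ blocks of $x$ are this large. But $k_r$ is uniformly distributed over $2^r$ values, so
\[
\mu(A-x)\le 2^{-r}\big(r^2\|x\|/\eta\big)^p.
\]
Letting $r\to\infty$ gives $\mu(A-x)=0$.
\end{proof}

\section{The Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{lem}\label{lem:embed}
Let $Z$ uniformly contain the spaces $\ell_p^N$. If $x\in M$ has Property S, then $\{x_1,\dots,x_n\}$ embeds isometrically into $Z$.
\end{lem}

\begin{proof}
After permuting the coordinates of $\ell_p$, we may assume that $f(x^1),\dots,f(x^m)$ is a basis of $U$. Thus $La=\sum_{k=1}^m a_kf(x^k)$ defines a linear isomorphism $L:\R^m\to U$. For $a\in Q=[-1,1]^m$, let $y(a)\in M$ be obtained from $x$ by multiplying its $k$th column by $(1+a_k)^{1/p}$ for $k=1,\dots,m$. Then $y(a)$ depends continuously on $a$, and \eqref{eq:sum} gives
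\begin{equation}\label{eq:affine}
F(y(a))=F(x)+La.
\end{equation}

Let $P_N:\ell_p\to\ell_p^N$ be the projection onto the first $N$ coordinates. Composing it with a map from Theorem \ref{thm:krivine}, we get a linear map $T_N:\ell_p\to Z$ with
\[
\|P_Nv\|\le\|T_Nv\|_Z\le(1+1/N)\|P_Nv\|\qquad(v\in\ell_p).
\]
The functions $v\mapsto\|T_Nv\|_Z$ are $2$-Lipschitz and converge pointwise to $\|v\|$, so they converge uniformly on compact sets. Hence the continuous maps
\[
G_N:Q\to U,\qquad G_N(a)=\big(\|T_Ny_i(a)-T_Ny_j(a)\|_Z^p\big)_{i<j},
\]
converge uniformly on $Q$ to $F(y(a))$. By \eqref{eq:affine}, this says that
\[
\varphi_N(a)=a-L^{-1}\big(G_N(a)-F(x)\big)
\]
tends to $0$ uniformly on $Q$. For large $N$, therefore, $\varphi_N$ maps $Q$ into itself, and by Brouwer's theorem it has a fixed point $a$. Then $G_N(a)=F(x)$, which means that $x_i\mapsto T_Ny_i(a)$ is an isometric embedding.
\end{proof}

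\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:embed}, every tuple with no isometric copy in $Z$ belongs to $A$. By Theorem \ref{thm:generic}, $A$ is Haar null and closed. It has empty interior, and so it is nowhere dense.
\end{proof}

\section{Further Remarks and Open Problems}\label{sec:remarks}

The exceptional set $A$ does not depend on $Z$. Property S does depend on how a metric space is placed in $\ell_p$, but there is an intrinsic description of the metric spaces to which Lemma \ref{lem:embed} applies.

\begin{thm}\label{thm:interior}
A tuple $x\in M$ is isometric to one with Property S if and only if $F(x)$ is an interior point of $F(M)$. In that case it embeds isometrically into every Banach space that uniformly contains the spaces $\ell_p^N$.
\end{thm}

\begin{proof}
The forward implication follows from \eqref{eq:affine}. Conversely, suppose that $F(x)$ is an interior point, and take any $w\in M$ with Property S. For small $\epsilon>0$ we have $F(x)-\epsilon F(w)=F(y)$ for some $y\in M$. Interlace the columns of $y$ and $\epsilon^{1/p}w$ to form a tuple $z$. Then $z$ has Property S, and $F(z)=F(x)$ by \eqref{eq:sum}. The last assertion is Lemma \ref{lem:embed}.
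\end{proof}

The tuples embedded in \cite{kil}, those with Property $K$, are points at which $F$ is a submersion. Their images are interior points of $F(M)$, so Theorem \ref{thm:interior} covers all of them.

In the case of $\ell_2$ we recover Theorem \ref{thm:l2}. By polarization, the Gram matrix of the vectors $x_i-x_n$, $i<n$, is the image of $F(x)$ under a linear isomorphism from $U$ onto the symmetric $(n-1)\times(n-1)$ matrices. It is positive definite when $x$ is affinely independent. The positive definite matrices form an open set and each is a Gram matrix, so $F(x)$ is an interior point of $F(M)$. Finally, by Dvoretzky's theorem, every infinite-dimensional Banach space uniformly contains the spaces $\ell_2^N$.

In the case of $\ell_\infty$ the analogue of Theorem \ref{thm:main} fails. Let $Z$ be $\ell_\infty$ with the equivalent strictly convex norm $\|v\|_\infty+(\sum_k2^{-k}v_k^2)^{1/2}$. Take any $x_1,x_2,x_3,x_4\in\ell_\infty$ at distance less than $1/4$ from $0$, $10e_1$, $5e_1+e_2$, $5e_1-e_2$ respectively. All their distances except $\|x_3-x_4\|_\infty$ are attained in the first coordinate, so $x_3$ and $x_4$ both lie metrically between $x_1$ and $x_2$. An isometric copy in $Z$ would therefore lie on a segment, forcing
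\[
\|x_3-x_4\|_\infty=\big|\,\|x_1-x_3\|_\infty-\|x_1-x_4\|_\infty\big|<1/2.
\]
But $\|x_3-x_4\|_\infty>3/2$. Thus a non-empty open set of quadruples fails to embed.

For $p<\infty$, Theorem \ref{thm:interior} reduces Question \ref{quest:main} to the boundary of $F(M)$. There both outcomes occur: three collinear points always embed, while the examples of \cite{ko} need not.

\begin{quest}
Which boundary points of $F(M)$ correspond to tuples that embed isometrically into every Banach space uniformly containing the spaces $\ell_p^N$?
\end{quest}

For $p=2$, Ostrovskii asked whether all of them do (see \cite{ko}). We do not know the answer.

\end{document}
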